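\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}

\title{Well-Quasi-Order for Permutation Graphs\\ Omitting a Clique and One Other Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the permutation graphs omitting $P_7$ and $K_4$ are well-quasi-ordered, as are those omitting $P_6$ and $K_5$. This confirms a conjecture of Atminas, Brignall, Korpelainen, Lozin and Vatter, and completes the classification for a path and a clique. More generally, for every $\ell\ge4$ we determine all graphs $H$ for which the permutation graphs omitting $H$ and $K_\ell$ are well-quasi-ordered. These results follow from a characterisation of labelled well-quasi-order for classes of permutations that are unions of boundedly many monotone subsequences. We also show that every labelled well-quasi-ordered class of this kind has a rational generating function.
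\end{abstract}

\section{Introduction}

Permutation graphs are not well-quasi-ordered by the induced subgraph relation, and the simplest infinite antichains among them are built from long paths. It is therefore natural to forbid a path $P_k$ and ask how large a clique may then be allowed. Atminas, Brignall, Korpelainen, Lozin and Vatter~\cite{ABKLV} proved that the permutation graphs omitting $P_5$ and $K_\ell$ are well-quasi-ordered for every $\ell$, and they found infinite antichains omitting $\{P_6,K_6\}$, $\{P_7,K_5\}$ and $\{P_8,K_4\}$. As Korpelainen and Lozin~\cite{KL} had settled the case $\ell=3$, this left the pairs $\{P_6,K_4\}$, $\{P_6,K_5\}$ and $\{P_7,K_4\}$, and it was conjectured in~\cite{ABKLV} that all three give well-quasi-ordered classes. Our main result, Theorem~\ref{thm-paths}, confirms this. Thus the permutation graphs omitting $P_k$ and $K_\ell$ are well-quasi-ordered precisely when
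\[
k\le5,\qquad \ell\le3,\qquad\text{or}\qquad k+\ell\le11.
\]
In Theorem~\ref{thm-H} we go further and replace the path by an arbitrary graph.

We first fix our terminology. A permutation is viewed as a finite set of points with two linear orders, horizontal and vertical. It \emph{contains} the permutations formed by its subsets, and a \emph{class} is a set of permutations closed under containment. The class of permutations containing no member of $B$ is denoted by $\Av(B)$. Two points form an \emph{inversion} if the two orders disagree on them. The \emph{permutation graph} $G_\pi$ has the points of $\pi$ as vertices and the inversions as edges, and we write $G_\C=\{G_\pi:\pi\in\C\}$. A graph \emph{omits} $H$ if it has no induced subgraph isomorphic to $H$, so $G_\pi$ omits $K_\ell$ exactly when $\pi\in\Av(\ell\cdots21)$. Disjoint unions are written additively, and a \emph{linear forest} is a disjoint union of paths.

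A quasi-order is a \emph{well-quasi-order (wqo)} if every infinite sequence $x_1,x_2,\dots$ has $x_i\le x_j$ for some $i<j$. For finite graphs and permutations this means that there is no infinite antichain. If $\C$ is wqo, then so is $G_\C$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ll}
forbidden clique & \multicolumn{2}{c}{other forbidden graph}\\ \hline
$K_4$ & $P_7+sP_1$ & $2P_4+sP_1$\\
$K_5$ & $P_6+sP_1$ & $P_4+P_2+sP_1$\\
$K_\ell$, $\ell\ge6$ & $P_5+sP_1$ & $P_4+P_2+sP_1$
\end{tabular}
\caption{For $\ell\ge4$, the permutation graphs omitting $H$ and $K_\ell$ are wqo if and only if, for some $s$, $H$ is an induced subgraph of one of the two graphs listed beside $K_\ell$.}
\label{tab}
\end{table}

Table~\ref{tab} summarises the classification. Section~\ref{sec-lwqo} recalls labelled well-quasi-order and discusses related work, and Section~\ref{sec-tools} introduces a decomposition and two obstructions. In Section~\ref{sec-main} we prove that a class of unions of boundedly many monotone subsequences which avoids both obstructions has such a decomposition. We apply this to paths in Section~\ref{sec-paths}, to arbitrary graphs in Section~\ref{sec-H}, and to enumeration in Section~\ref{sec-enum}. We end with some open questions.

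\section{Labelled Well-Quasi-Order}\label{sec-lwqo}

Our arguments give a property stronger than wqo. Let the points of permutations carry labels from a quasi-order $L$, and require embeddings to send each point to one whose label is at least as large. A class is \emph{labelled well-quasi-ordered (lwqo)} if its $L$-labelled members are wqo for every wqo $L$. Every lwqo class is finitely based, that is, equal to $\Av(B)$ for a finite set $B$. This goes back to Pouzet~\cite{Pouzet}; see Brignall and Vatter~\cite{BV}, whose results also upgrade the $P_5$ theorem of~\cite{ABKLV} to the labelled setting.

The closest structural work is that of Bevan, Brignall and Ru\v{s}kuc~\cite{BBR}. They consider monotone grid classes whose row-column graphs have at most one cycle in each component, and prove that a subclass of such a class is lwqo if and only if its coils have bounded length. We take from them the digraph of an oriented gridding, its decomposition into strong components, and the idea of a coil. Our coils are more general, since cells need not be monotone and a coil may double back. Our second obstruction is the long path property of Jel\'inek, Opler and Pek\'arek~\cite{JOP}.

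For hereditary graph classes, Dumas and Lopez~\cite{DL} and Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT} have recently shown that wqo with two labels implies lwqo. A characterisation by forbidden induced subgraphs is left open in~\cite{DMT}, and Brignall~\cite{Br26} has shown that the path-like patterns used there do not suffice. We do not use these results.

\section{Structural Tools}\label{sec-tools}

A \emph{gridding} of a permutation consists of a partition of its points into intervals of the horizontal order, called \emph{columns}, and a partition into intervals of the vertical order, called \emph{rows}. Columns and rows are \emph{strips}, and the intersection of a column and a row is a \emph{cell}. We place no condition on the contents of a cell. A \emph{$t$-gridding} has at most $t$ columns and at most $t$ rows, which we number in increasing order.

An \emph{orientation} gives each strip a direction. A \emph{forwards} column is read from left to right, a forwards row is read from bottom to top, and a \emph{backwards} strip is read the opposite way. In the \emph{standard} orientation every strip is forwards. The \emph{address} of a point records the numbers and directions of its column and row. Subsets inherit griddings and orientations.

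Given an oriented gridding, we write $p\to q$ if $p$ precedes $q$ in a strip containing both. The \emph{strong components} of the gridding are those of this digraph. They can be listed so that every arc between two of them leads from the earlier to the later, and we call such a list \emph{compatible}. The relative position of two points in different strong components is then determined by their addresses and by which of them comes first in the list. Indeed, if their columns differ then the column numbers decide which lies to the left, and otherwise the earlier point precedes the later one in their common column. The same holds for rows.

We iterate this decomposition. Let $\N_{t,0}$ consist of the permutations with at most one point, and let $\N_{t,d+1}$ consist of those having an oriented $t$-gridding whose strong components all lie in $\N_{t,d}$. Each strong component of a subset lies inside a strong component of the whole, so every $\N_{t,d}$ is a class. These classes increase with $t$ and with $d$.

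\begin{proposition}\label{prop-N}
Every class $\N_{t,d}$ is lwqo.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Given a labelled member of $\N_{t,d+1}$, choose a gridding that witnesses its membership, append to each label the address of its point, and form a compatible list of the strong components. There are finitely many addresses, which we order by equality, so by induction the terms of these lists come from a wqo. By Higman's Lemma~\cite{Higman}, every infinite sequence of such lists includes one that embeds in a later one, term by term and in order. By the observation above, the embeddings of the terms combine into an embedding of labelled permutations.
\end{proof}

We now describe the two obstructions. A \emph{coil} in an oriented gridding is a sequence of distinct points $p_1,\dots,p_n$ such that $p_i\to p_{i+1}$ for all $i<n$, and $p_i\not\to p_j$ whenever $j\ge i+2$. Every shortest directed path is a coil. A class has \emph{bounded coils} if, for each $t$, the coils in oriented $t$-griddings of its members have bounded length.

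A \emph{shape} is a finite set $M$ of cells in a grid whose columns and rows have been given directions. A word over $M$ determines a permutation: place one point for each letter in the cell which that letter names, so that in every strip the points occur in the same order as their letters. These permutations form the geometric grid class $\Geom(M)$ of~\cite{AABRV}. The \emph{row-column graph} of $M$ has the cells of $M$ as its edges, each joining its column to its row. A class has the \emph{long path property} if it contains $\Geom(M)$ for shapes $M$ whose row-column graphs are arbitrarily long paths.

The next result is proved by familiar marking arguments; compare~\cite{BBR,DMT}.

\begin{proposition}\label{prop-necessary}
An lwqo class has bounded coils and does not have the long path property.
\end{proposition}

\begin{proof}
In both parts we use finitely many labels, ordered by equality. Suppose first that there are arbitrarily long coils for some fixed $t$. Discard the points outside each coil, label every remaining point by its address, and mark the first and last points. An embedding of a coil of length $n$ in a longer coil would give a directed path with $n$ points from the first point of the longer coil to its last. This is impossible because an arc increases the index by at most one. Hence we have an infinite antichain.

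Next suppose that the class contains $\Geom(M)$, where the cells $Z_1,\dots,Z_n$ of $M$ form a path in this order. Discarding the first cell if necessary, we may assume that $Z_1$ and $Z_2$ share a column. The word $Z_1\cdots Z_nZ_n\cdots Z_1$ gives a permutation with a pair of points in each cell. The points of the $(i+1)$st pair are the only points strictly between those of the $i$th pair, horizontally if $i$ is odd and vertically if $i$ is even. Give the first pair one mark and the last pair another. An embedding of this labelled permutation in a longer one of the same kind sends the first pair to the first pair, and so by induction the $i$th pair to the $i$th pair. It therefore fails to preserve the mark on the last pair, and the long path property also yields an infinite antichain.
\end{proof}

\section{Unions of Monotone Subsequences}\label{sec-main}

In this section we prove the converse of Proposition~\ref{prop-necessary} for classes whose members are unions of boundedly many monotone subsequences. These include all subclasses of $\Av(\ell\cdots21)$ and all subclasses of monotone grid classes. The plan is to attach a small graph to each gridded permutation, and to show that after boundedly many cuts every piece has a strictly simpler graph.

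Fix such a class $\C$, and assume that it has bounded coils and does not have the long path property. Fix also a finite palette of colours, each designated increasing or decreasing, such that every member of $\C$ can be coloured with each colour class monotone in the designated sense. If $\C\subseteq\Av(\ell\cdots21)$, we use $\ell-1$ increasing colours.

A \emph{frame} is a nonempty member of $\C$ with such a colouring, together with a gridding in which any two points of the same colour that share a strip also share a cell. Its \emph{diagram} is the bipartite multigraph whose vertices are the strips, with an edge of colour $a$ joining a column to a row whenever their cell contains a point of colour $a$. No two edges of the same colour meet. We use the word diagram for any bipartite multigraph on columns and rows with an edge colouring of this kind. A nonempty subset of a frame is a frame, and its diagram is a subgraph of the original.

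A \emph{morphism} of diagrams sends columns to columns, rows to rows and edges to edges, preserving incidence and colours. We write $T\prec\Gamma$ if there is a morphism from $T$ to $\Gamma$ but none from $\Gamma$ to $T$. This is a strict partial order. We need the following standard fact.

\begin{lemma}\label{lem-morphism}
If $f\colon T\to\Gamma$ is a morphism of finite connected diagrams and is not an isomorphism, then $T\prec\Gamma$.
\end{lemma}

\begin{proof}
An endomorphism of a diagram that fixes a vertex fixes every edge at that vertex, as these edges have distinct colours. If the diagram is connected, it is therefore the identity. Every endomorphism of a finite connected diagram has an idempotent power, which fixes a vertex, so every endomorphism is an automorphism. If there were a morphism $g\colon\Gamma\to T$, then $fg$ and $gf$ would be automorphisms and $f$ would be an isomorphism.
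\end{proof}

An orientation of the vertices of a diagram is \emph{consistent} if the ends of an edge have the same direction when its colour is increasing, and opposite directions when its colour is decreasing. A connected diagram has either no consistent orientation or exactly two, each the reverse of the other. Call a frame \emph{tight} if its diagram is connected and its digraph is strongly connected under every consistent orientation. (The second condition may be vacuous.) Under a consistent orientation, each strong component of a frame has a connected diagram, and it remains strongly connected when all directions are reversed. Hence:
\begin{itemize}
\item[$(\dagger)$] A frame with a connected diagram either is tight or has an orientation whose strong components are all tight.
\end{itemize}

A \emph{block} of a frame $F$ is a subset of $F$ with a gridding of its own, which makes it a frame and whose columns and rows are intervals in the horizontal and vertical orders of the whole of $F$. Every single point is a block.

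Choose $n_0$ so that $\C$ contains $\Geom(M)$ for no shape $M$ whose row-column graph is a path with $n_0$ edges. Degrees in a diagram are bounded by the number of colours, so there is a constant $R\ge2$ such that every connected diagram with no path of $n_0$ edges has at most $R$ vertices. The following proposition carries most of the weight of the paper.

\begin{proposition}\label{prop-blocks}
For every finite connected diagram $\Gamma$ there is a constant $N$ such that every tight frame with diagram $\Gamma$ is a union of at most $N$ blocks, each of which either is a single point or has a connected diagram $T\prec\Gamma$ with at most $R$ vertices.
\end{proposition}

\begin{proof}
Suppose not, and for each $n$ let $F_n$ be a tight frame with diagram $\Gamma$ which is not a union of $n$ or fewer such blocks. Regard $F_n$ as a structure with two linear orders and a unary predicate for each colour and each vertex of $\Gamma$. Let $\Pi$ be the ultraproduct of the $F_n$ over a nonprincipal ultrafilter. By \L o\'s's Theorem (see~\cite{CK}), a first-order sentence true in every $F_n$ is true in $\Pi$, and one true in $\Pi$ is true in infinitely many $F_n$. In particular, the colour classes of $\Pi$ are monotone, its strips form a gridding with diagram $\Gamma$, and the following hold. Here \emph{definable} means first-order definable with parameters.
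\begin{itemize}
\item[(L1)] Every finite subset of $\Pi$ forms a member of $\C$.
\item[(L2)] Every nonempty definable subset of $\Pi$ has a least and a greatest element in each order.
\end{itemize}

A \emph{gap} is a division of one of the two orders of $\Pi$ into a nonempty \emph{lower side} and a nonempty \emph{upper side}, such that the lower side has no greatest element. By (L2), the lower side is not definable, and so the upper side has no least element. A \emph{neighbourhood} of a gap is a closed interval in its order with one endpoint on each side. Distinct gaps in the same order have disjoint neighbourhoods.

The colour $a$ is \emph{present} at a gap if it occurs in every neighbourhood. It then occurs on both sides in every neighbourhood. To see this, suppose that the least point of colour $a$ in a neighbourhood, which exists by (L2), lay on the upper side. We could then move the upper endpoint below that point and obtain a neighbourhood without the colour $a$. The other side is symmetric. Since the palette is finite, every gap has a neighbourhood containing only the colours present at it.

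We define an infinite diagram $\Delta$ whose columns are the horizontal gaps and whose rows are the vertical gaps. Join a column $\xi$ to a row $\eta$ by an edge of colour $a$ if $a$ is present at both and they divide the points of colour $a$ into the same two sets. If $a$ is present at a gap, then exactly one edge of colour $a$ meets that gap. Indeed, by monotonicity one of the two sets lies before the other in the other order as well, and has no greatest element there. The initial segment which it generates is the lower side of a suitable gap, and this is the only possibility. We also note:
\begin{itemize}
\item[(G)] Let $\xi\eta$ be an edge of colour $a$, and let $I$ and $J$ be neighbourhoods of $\xi$ and $\eta$. Then $I\cap J$ contains points of colour $a$ on both sides of $\xi$, and $\xi$ has a neighbourhood whose points of colour $a$ all lie in $J$.
\end{itemize}
This holds because $I$ and $J$ each meet the monotone colour class in an interval which straddles the common division. Their intersection straddles it too, and two of its points on opposite sides serve as endpoints of the required neighbourhood.

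\medskip\noindent\emph{Step 1: $\Delta$ has a consistent orientation.}
Otherwise there is a closed walk $\xi_0,\xi_1,\dots,\xi_m=\xi_0$ whose edges have colours $a_1,\dots,a_m$, an odd number of them decreasing. Given a point $p_0$, define $p_1,\dots,p_m$ as follows. In the order to which $\xi_{i-1}$ belongs, let $p_i$ be the least point of colour $a_i$ which is at least $p_{i-1}$, or the greatest point of that colour if there is no such point. As $a_i$ is present at $\xi_{i-1}$, the points $p_{i-1}$ and $p_i$ lie on the same side of $\xi_{i-1}$. In passing from $\xi_{i-1}$ to $\xi_i$, the side of $p_i$ changes exactly when $a_i$ is decreasing. Thus $p_0$ and $p_m$ lie on opposite sides of $\xi_0$. The lower side of $\xi_0$ is then the definable set $\{p_0:p_0<p_m\}$, a contradiction.

Fix a consistent orientation, choosing the standard one if all colours are increasing. A point is \emph{early} or \emph{late} for a gap according as it comes before or after the gap when the order is read in the direction of that gap. Consistency gives:
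\begin{itemize}
\item[(E)] If $\xi\eta$ is an edge of colour $a$, then a point of colour $a$ is late for $\xi$ if and only if it is late for $\eta$.
\end{itemize}

\medskip\noindent\emph{Step 2: each connected component of $\Delta$ has at most $R$ vertices.}
Suppose that $\Delta$ has a path with $n_0$ edges. Choose neighbourhoods of its vertices, disjoint for gaps in the same order, and regard them as columns and rows with the directions of their gaps. The edges of the path give a shape $M$ whose row-column graph is a path with $n_0$ edges. Given a word over $M$, choose points for its letters in turn. For the edge $\xi\eta$, choose a point of its colour which lies in both neighbourhoods, is early for both gaps, and follows all points already chosen in either neighbourhood. This is possible by (G) and (E), since the points already chosen are early. Now (L1) gives $\Geom(M)\subseteq\C$, contrary to the choice of $n_0$.

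\medskip\noindent\emph{Step 3: each connected component $T$ of $\Delta$ satisfies $T\prec\Gamma$.}
The strips of $\Pi$ are finitely many definable intervals, so by (L2) every gap has a neighbourhood inside one of them. By (G), sending each gap to this strip defines a morphism $T\to\Gamma$. By Lemma~\ref{lem-morphism}, it suffices to show that this is not an isomorphism.

Suppose that it is, and transfer the orientation of $T$ to $\Gamma$. Under this orientation every $F_n$ is strongly connected, because it is tight. As $\C$ has bounded coils, any point of $F_n$ can be reached from any other in a number of steps bounded independently of $n$. The same is therefore true in $\Pi$. On the other hand, each strip of $\Pi$ contains exactly one gap of $T$, and the gaps in the column and row of a point are joined by an edge of that point's colour. By (E), each point is late for both of these gaps or early for both. Both kinds of point exist, and no arc leads from a late point to an early one. This is a contradiction.

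\medskip\noindent\emph{Step 4: for each connected component $T$ of $\Delta$, there is a block $V_T$ of $\Pi$ with diagram $T$ whose strips are neighbourhoods of the vertices of $T$.}
For each vertex $\xi$ of $T$ choose a neighbourhood $I_\xi$ containing only colours present at $\xi$, with these neighbourhoods disjoint for gaps in the same order. Let $W$ be the set of points $p$ for which $T$ has an edge $\xi\eta$ of the colour of $p$ with $p\in I_\xi\cap I_\eta$. The sets $W\cap I_\xi$, with the directions of their gaps, form an oriented $R$-gridding of $W$. By (E), each point of $W$ is late in both of its strips or early in both, so no arc of this gridding leads from a late point to an early one.

By (G), each $\xi$ has a neighbourhood contained in $W\cap I_\xi$. Let $e_\xi$ and $l_\xi$ be its early and late endpoints. Using finite directed paths in $W$, possibly of length zero, define
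\begin{align*}
U^+&=\{p\in W: p\text{ can be reached from some }l_\xi\},\\
U^-&=\{p\in W: \text{some }e_\xi\text{ can be reached from }p\}.
\end{align*}
Every point of $U^+$ is late and every point of $U^-$ is early. By (L1), a shortest directed path in $W$ is a coil in an oriented $R$-gridding of a member of $\C$, and so has bounded length. Hence $U^+$ and $U^-$ are definable.

Put $V_T=W\setminus(U^+\cup U^-)$ and $J_\xi=V_T\cap I_\xi$. Within the strip $W\cap I_\xi$, read in its direction, $U^-$ occupies an initial segment containing $e_\xi$ and $U^+$ occupies a final segment containing $l_\xi$. By (L2), the former has a last point, which is early, and the latter has a first point, which is late. All points of $\Pi$ between $e_\xi$ and $l_\xi$ belong to $W$, so $J_\xi$ consists of all points of $\Pi$ strictly between this early point and this late point. It is therefore a neighbourhood of $\xi$. Grid $V_T$ by the intervals $J_\xi$. Each point of $V_T$ lies in a cell corresponding to an edge of $T$ of its colour, and by (G) every edge of $T$ arises in this way. Thus $V_T$ is a block with diagram $T$.

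\medskip\noindent\emph{Step 5: finitely many blocks cover $\Pi$.}
Let $A$ be the set of points $p$ such that $p$ and all points to its left can be covered by finitely many single points and blocks $V_T$. This is a nonempty initial segment of the horizontal order. Suppose that $A\ne\Pi$. If $A$ has a greatest element, then its successor, which exists by (L2), also lies in $A$. Otherwise $A$ is the lower side of a gap $\xi$, and the upper endpoint of $J_\xi$ lies in $A$. Both cases are absurd. Thus $A=\Pi$, and since $\Pi$ has a rightmost point, it is covered by finitely many single points and blocks $V_T$, say $m$ in all.

The existence of a cover by $m$ blocks, each a single point or having a prescribed finite diagram, is expressed by a first-order sentence which quantifies over the endpoints of their strips. So some $F_n$ with $n\ge m$ has such a cover. By Steps 2 and 3, this contradicts the choice of $F_n$.
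\end{proof}

We can now assemble the characterisation. Its statement does not include the standing assumptions on coils and paths.

\begin{theorem}\label{thm-char}
Let $\C$ be a class whose members are unions of boundedly many monotone subsequences. The following are equivalent:
\begin{enumerate}
\item[(1)] $\C$ is lwqo,
\item[(2)] $\C$ has bounded coils and does not have the long path property,
\item[(3)] $\C\subseteq\N_{t,d}$ for some $t$ and $d$.
\end{enumerate}
If $\C\subseteq\Av(\ell\cdots21)$, it suffices to verify (2) for standard orientations.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop-N} and~\ref{prop-necessary}, we need only show that (2) implies (3). Up to isomorphism there are finitely many connected diagrams with at most $R$ vertices. We prove by induction along $\prec$ that, for each such diagram $\Gamma$, the tight frames with diagram $\Gamma$ lie in some $\N_{t,d}$.

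Let $F$ be one of these frames, and cover it by at most $N$ blocks as in Proposition~\ref{prop-blocks}. By $(\dagger)$, a block with diagram $T\prec\Gamma$ either is tight or has an oriented $R$-gridding whose strong components are tight frames with diagrams contained in $T$. All of these diagrams precede $\Gamma$. By induction, therefore, the blocks all lie in a class $\N_{t,d}$ which depends only on $\Gamma$.

Now cut the two orders of $F$ at both ends of every strip of every block. This gives a $(2NR+1)$-gridding in which each strip is contained in or disjoint from each block. Give it the standard orientation. No arc leaves a block, so every strong component is contained in a block. Hence $F\in\N_{t',d+1}$, where $t'=\max(t,2NR+1)$, and the induction is complete.

Every nonempty member of $\C$, coloured and given its $1$-gridding, is a frame whose diagram is connected and has two vertices. One more application of $(\dagger)$ gives (3). Finally, if all colours are increasing then we chose the standard orientation in Step 1, and only standard shapes and coils arise in Steps 2--4.
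\end{proof}

\section{Permutation Graphs Omitting $P_7$ and $K_4$, or $P_6$ and $K_5$}\label{sec-paths}

It remains to find induced paths inside the two obstructions. All orientations in this section are standard. We freely reflect in the main diagonal and rotate by a half-turn. These symmetries preserve permutation graphs, and they take coils to coils, with the order reversed in the case of the rotation.

A \emph{corner} of a shape is a cell which has one cell of the shape below it in its column and another to its right in its row, or the reflection of this configuration in the main diagonal. This is the configuration eliminated in~\cite[Section~4]{ABKLV}. If a shape has no corner, then as we follow the cells along a non-backtracking walk in its row-column graph, a move down can only be followed by a move right and vice versa, and likewise for moves up and left. Consequently the row-column graph is a forest, and each of its paths, read in a suitable direction, is a \emph{descending staircase}: it moves alternately right and down.

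\begin{lemma}\label{lem-corner}
If the shape $M$ has a corner, then $P_7+sP_1$ and $2P_4+sP_1$ are graphs of members of $\Geom(M)$ for every $s$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $M$ has a cell $b$, a cell $a$ below it, and a cell $c$ to its right. In the graph of a word over $\{a,b,c\}$, each $b$ is adjacent to every later $a$ and every earlier $c$, and there are no other edges. The word $a^s\,bacbacb$ gives $P_7+sP_1$, and the word $a^s\,baba\,cbcb$ gives $2P_4+sP_1$.
\end{proof}

\begin{proposition}\label{prop-forests}
Suppose that the class $\C\subseteq\Av(\ell\cdots21)$ is not lwqo. Then, for every $s$, the class $G_\C$ contains
\begin{enumerate}
\item[(i)] $P_5+sP_1$ and $P_4+P_2+sP_1$,
\item[(ii)] $P_6+sP_1$ if $\ell\le5$, and
\item[(iii)] $P_7+sP_1$ and $2P_4+sP_1$ if $\ell\le4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The graphs in (i) and (ii) are induced subgraphs of $P_7+sP_1$. By Lemma~\ref{lem-corner}, we may therefore assume that no shape $M$ with $\Geom(M)\subseteq\C$ has a corner. Taking a point from every second cell of a descending staircase gives a decreasing sequence, so $\C$ does not have the long path property. By Theorem~\ref{thm-char}, for some $t$ there are arbitrarily long coils in $t$-griddings of members of $\C$.

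We first make these coils uniform. Take a coil with $m^{t^2+1}$ points and divide it into $m$ consecutive segments of equal length. If some segment meets fewer cells than the whole coil, pass to that segment and repeat. This happens at most $t^2-1$ times, so we obtain a coil made of $m$ segments, each having at least $m$ points and all meeting the same set $M$ of cells. As there are finitely many possibilities for $M$, we may fix one that occurs for arbitrarily large $m$. Below, $m$ is always taken as large as needed. Consecutive points of a coil share a strip, so the row-column graph of $M$ is connected.

The definition of a coil implies:
\begin{itemize}
\item[$(*)$] If $j\ge i+2$ and the points $p_i$ and $p_j$ share a strip, then $p_j$ precedes $p_i$ in it.
\end{itemize}
So if we choose several sets of points from well separated stretches of the coil, working backwards along it, then in every strip each set precedes those chosen after it. We call this \emph{stacking} the sets. Stacking single points shows that $\Geom(M)\subseteq\C$. Hence $M$ has no corner, and its row-column graph is a tree.

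Suppose that $M$ is a single cell. By $(*)$, nonconsecutive points of the coil do not form inversions. Consecutive points do, since if $p_i$ preceded $p_{i+1}$ in both strips we would have $p_{i-1}\to p_{i+1}$ or $p_i\to p_{i+2}$. Thus $G_\C$ contains all paths, and so all linear forests, and we are done.

We may now assume that the tree has at least two edges. Let $X$ be a cell incident with a leaf. By symmetry, suppose that this leaf is a column, so that $X$ is the only cell of $M$ in its column. Any three consecutive segments contain points $p_{i-1},p_i,p_{i+1}$ with $p_{i-1}\notin X$ and $p_i\in X$. The arc $p_{i-1}\to p_i$ comes from the row of $X$. The arc $p_i\to p_{i+1}$ cannot also come from this row, as $p_{i-1}\not\to p_{i+1}$. So it comes from the column, and $p_{i+1}$ lies in $X$ to the right of $p_i$. By $(*)$, $p_{i+1}$ lies below $p_{i-1}$, which lies below $p_i$. We have shown that any three consecutive segments contain a \emph{split inversion}: an inversion in $X$, together with a point of intermediate height from another cell in the row of $X$.

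Choose a split inversion from the middle of the coil, and let $Y$ be the cell of its splitting point. After a half-turn if necessary, $Y$ lies to the right of $X$. A point of $X$ is then adjacent to a point of $Y$ exactly when it is the higher of the two. Denote the split inversion by $x_1,y_1,x_2$, from bottom to top. Stack $s$ single points of $X$, then this split inversion, then a point $y_2\in Y$, and then a point $x_3\in X$. The first $s$ points are isolated, and the others induce the path $x_1x_2y_1x_3y_2$. If instead we stack $s$ single points of $X$, an inversion in $X$, and single points from $Y,X,Y,X$, we obtain $P_4+P_2+sP_1$. This proves (i).

Next take a path between two leaves of the tree. Its cells form a descending staircase $Z_1,\dots,Z_r$ with $r\ge2$. By the above, inversions in $Z_1$ and in $Z_r$ occur throughout the coil. Choose an inversion in each of these two cells and a single point in each of the others. Stack these sets so that the set in $Z_i$ comes after the set in $Z_{i+1}$ when the two cells share a row, and before it when they share a column. These requirements lie along a path, so they can all be met. Each set then lies above and to the left of the set in the next cell, giving a decreasing sequence of length $r+2\ge4$. This is impossible if $\ell\le4$, which proves (iii).

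Finally let $\ell\le5$, so that $r=2$. By symmetry, $Z_1=X$ and $Z_2=Y$ share a row, with $X$ on the left, and their columns are leaves. If this row had a third cell of $M$, then a point of that cell and an inversion from each of $X$ and $Y$, stacked from right to left, would form $54321$. Thus $M=\{X,Y\}$. Stack $s$ single points of $X$, a split inversion $x_1,y_1,x_2$ in $X$, and a split inversion $y_2,x_3,y_3$ in $Y$, each listed from bottom to top. The last six points induce the path $x_1x_2y_1x_3y_2y_3$ and the others are isolated. This proves (ii).
\end{proof}

Parts (iii) and (ii) settle the conjecture, while part (i) gives a new proof of the $P_5$ theorem of~\cite{ABKLV}. Combining them with the earlier results of~\cite{KL} for $\ell\le3$ and the antichains of~\cite[Proposition~5.1]{ABKLV}, we obtain the full classification.

\begin{theorem}\label{thm-paths}
The permutations whose graphs omit $P_7$ and $K_4$ form an lwqo class, as do those whose graphs omit $P_6$ and $K_5$. Consequently, the permutation graphs omitting $P_k$ and $K_\ell$ are well-quasi-ordered if and only if $k\le5$, $\ell\le3$, or $k+\ell\le11$.
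\end{theorem}

\section{Permutation Graphs Omitting $H$ and $K_\ell$}\label{sec-H}

We now show that Proposition~\ref{prop-forests} cannot be extended to any further graph. No new antichains are needed, only a closer look at known ones. Let $\mathcal{A}$ be the class of permutations with a $2$-gridding whose cells are all increasing. Let $\mathcal{B}$ be the class of permutations which a vertical line can divide into two parts, each contained in $214365\cdots$. The following is established in the proof of~\cite[Proposition~5.1]{ABKLV}, using constructions of Murphy and Vatter~\cite{MV} and Brignall~\cite{Br12}. (The second case is given there in full and the other two in outline.)

\begin{proposition}[Atminas, Brignall, Korpelainen, Lozin and Vatter~\cite{ABKLV}]\label{prop-antichains}
There are infinite antichains in $G_{\mathcal{A}}$, in $G_{\mathcal{B}}$, and among the permutation graphs omitting $P_6$ and $K_6$.
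\end{proposition}

\begin{theorem}\label{thm-H}
For every graph $H$ and every $\ell\ge4$, the following are equivalent:
\begin{enumerate}
\item[(1)] the permutation graphs omitting $H$ and $K_\ell$ are wqo,
\item[(2)] the permutations whose graphs omit $H$ and $K_\ell$ are lwqo,
\item[(3)] for some $s$, $H$ is an induced subgraph of a graph listed beside $K_\ell$ in Table~\ref{tab}.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop-forests} shows that (3) implies (2), and (2) implies (1). Assume (1).

Take a long path and replace each end vertex by two twins. Whether the twins are adjacent or not, the result is a permutation graph omitting $K_4$. In either case these graphs form an infinite antichain, because an embedding must preserve the two vertices of degree three and the path between them. With nonadjacent twins the graphs are trees, so $H$ is a forest. With adjacent twins they omit $K_{1,3}$, so $H$ is a linear forest.

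Now observe that if two disjoint connected induced subgraphs of a permutation graph have no edges between them, then one lies entirely below and to the left of the other. In particular, no grid line passes through both. In a member of $\mathcal{A}$, every inversion is divided by one of the two grid lines, so the graphs in $G_{\mathcal{A}}$ omit $3P_2$. They also omit $K_4$, since a decreasing sequence meets each cell at most once and cannot meet both the lower left and the upper right cells. In a member of $\mathcal{B}$, every induced $P_3$ is divided by the vertical line, so the graphs in $G_{\mathcal{B}}$ omit $2P_3$. They clearly omit $K_5$.

By Proposition~\ref{prop-antichains}, then, $H$ omits $3P_2$. It also omits $2P_3$ if $\ell\ge5$, and $P_6$ if $\ell\ge6$. In particular $H$ has at most two components with an edge. If it has two, then each has at most four vertices, since $P_5+P_2$ contains $3P_2$; and if $\ell\ge5$ then one of them is $P_2$. If it has just one, then this has at most seven vertices, since $P_8$ contains $3P_2$. It has at most six if $\ell\ge5$, since $P_7$ contains $2P_3$, and at most five if $\ell\ge6$. This is (3).
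\end{proof}

The case $\ell=3$ was already known. By work of Lozin and Mayhill~\cite{LM} and Alecu, Lozin and Malyshev~\cite{ALM}, the bipartite permutation graphs omitting $H$ are wqo exactly when all components of $H$ are paths, except for at most two which are obtained from $K_{1,3}$ by subdividing one edge zero or more times.

\section{Enumeration}\label{sec-enum}

A class is \emph{strongly rational} if all of its subclasses, itself included, have rational generating functions. This was proved in~\cite{ABKLV} for the classes omitting $P_5$ and a clique, and in~\cite{AABRV} for geometric grid classes. We extend it to every lwqo class covered by Theorem~\ref{thm-char}.

Following the approach of Braunfeld~\cite{Braunfeld} to geometric grid classes, we use monadic second-order (MSO) logic. We need the B\"uchi--Elgot--Trakhtenbrot Theorem~\cite{Buchi}, which says that an MSO-definable set of finite words is a regular language, and the fact that reachability in a definable digraph is MSO-definable.

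\begin{proposition}\label{prop-rational}
Every subclass $\C$ of $\N_{t,d}$ has a rational generating function.
\end{proposition}

\begin{proof}
We may assume that $d\ge1$. Membership of $\pi$ in $\N_{t,d}$ is witnessed by an oriented $t$-gridding of $\pi$, one of each of its strong components, and so on. Call the sets obtained after $i$ rounds the \emph{parts of level $i$}. Thus $\pi$ is the only part of level $0$, and the parts of level $d$ are single points. We record a witness by labelling each point with its $d$ addresses, so the labels come from a fixed finite set. By induction on $i$, lying in the same part of level $i$ is MSO-definable from the labelling. Hence so is the property that a labelling records a witness. Choose the witness whose labels, read from left to right, are lexicographically least. This choice is MSO-definable in $\pi$.

Next we order the parts of level $i$ inside a part $S$ of level $i-1$. For $p\in S$, let $D(p)$ be the set of points of $S$ from which $p$ can be reached in the gridding of $S$, including $p$ itself. Two points have the same set $D(p)$ exactly when they lie in the same part of level $i$. Otherwise, put the part of $p$ before that of $q$ if the leftmost point of the symmetric difference of $D(p)$ and $D(q)$ lies in $D(q)$. This is a linear order on these parts, and it is compatible because $p\to q$ implies $D(p)\subseteq D(q)$. Combining the levels lexicographically gives an MSO-definable linear order on the points of $\pi$ in which every part is an interval. Let $w(\pi)$ be the word which lists the points in this order, recording for each its label and the levels at which it begins a new part.

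The permutation can be recovered from $w(\pi)$ by first-order formulas. Given two positions, find the first level at which they lie in different parts. As observed in Section~\ref{sec-tools}, their addresses at that level and their order in the word determine their relative position. So $w$ is injective and preserves length.

By Proposition~\ref{prop-N}, $\C$ is lwqo and hence finitely based. A word lies in $w(\C)$ if and only if the decoding formulas define a permutation on its positions, this permutation avoids the basis of $\C$, and the order and letters of the word are those prescribed for this permutation above. These conditions are expressible in MSO logic. Thus $w(\C)$ is regular, and its generating function is rational.
\end{proof}

Together with Theorem~\ref{thm-char}, this gives the following.

\begin{theorem}
Every lwqo class whose members are unions of boundedly many monotone subsequences is strongly rational. In particular, this holds for the lwqo classes of Theorem~\ref{thm-H}, among them
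\[
\Av(2416375,\,3152746,\,4321)\quad\text{and}\quad\Av(241635,\,315264,\,54321).
\]
\end{theorem}

\section{Concluding Remarks}

The proof of Proposition~\ref{prop-blocks} gives no explicit value of $N$. It would be interesting to know how small $t$ and $d$ can be taken for the two classes of Theorem~\ref{thm-paths}, and to compute their generating functions.

The hypothesis of Theorem~\ref{thm-char} cannot simply be dropped. The separable permutations are lwqo (see~\cite{BV}), but their generating function is not rational, so they lie in no class $\N_{t,d}$. We do not know an explicit list of obstructions to lwqo for arbitrary permutation classes.

Finally, Bevan, Brignall and Ru\v{s}kuc~\cite{BBR} show that lwqo is decidable for finitely based subclasses of the grid classes which they consider. Is it decidable for finitely based subclasses of $\Av(\ell\cdots21)$? In view of Theorem~\ref{thm-char}, this asks for an effective way to detect long coils and the long path property from a basis.

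\begin{thebibliography}{99}

\bibitem{AABRV} M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc and V.~Vatter. Geometric grid classes of permutations. \emph{Trans. Amer. Math. Soc.} 365 (2013), 5859--5881.

\bibitem{ALM} B.~Alecu, V.~Lozin and D.~Malyshev. Critical properties of bipartite permutation graphs. arXiv:2010.14467.

\bibitem{ABKLV} A.~Atminas, R.~Brignall, N.~Korpelainen, V.~Lozin and V.~Vatter. Well-quasi-order for permutation graphs omitting a path and a clique. \emph{Electron. J. Combin.} 22(2) (2015), P2.20.

\bibitem{BBR} D.~Bevan, R.~Brignall and N.~Ru\v{s}kuc. On cycles in monotone grid classes of permutations. arXiv:2410.05834.

\bibitem{Braunfeld} S.~Braunfeld. Decidability in geometric grid classes of permutations. arXiv:2308.04201.

\bibitem{Br12} R.~Brignall. Grid classes and partial well order. \emph{J. Combin. Theory Ser. A} 119 (2012), 99--116.

\bibitem{Br26} R.~Brignall. Hereditary pattern-free classes are not always 2-wqo. arXiv:2607.22921.

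\bibitem{BV} R.~Brignall and V.~Vatter. Labelled well-quasi-order for permutation classes. arXiv:2103.08243.

\bibitem{Buchi} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.} 6 (1960), 66--92.

\bibitem{CK} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}, third edition. North-Holland, 1990.

\bibitem{DL} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. arXiv:2601.18571.

\bibitem{DMT} J.~Duron, N.~M\"ahlmann and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939.

\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)} 2 (1952), 326--336.

\bibitem{JOP} V.~Jel\'inek, M.~Opler and J.~Pek\'arek. Long paths make pattern-counting hard, and deep trees make it harder. arXiv:2111.03479.

\bibitem{KL} N.~Korpelainen and V.~Lozin. Bipartite induced subgraphs and well-quasi-ordering. \emph{J. Graph Theory} 67 (2011), 235--249.

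\bibitem{LM} V.~Lozin and C.~Mayhill. Canonical antichains of unit interval and bipartite permutation graphs. \emph{Order} 28 (2011), 513--522.

\bibitem{MV} M.~M. Murphy and V.~Vatter. Profile classes and partial well-order for permutations. \emph{Electron. J. Combin.} 9(2) (2003), R17.

\bibitem{Pouzet} M.~Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

\end{thebibliography}

\end{document}
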